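\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Regular algebras with binomial relations]{Artin-Schelter regular domains with binomial relations are noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin-Schelter regular algebras are conjectured to be noetherian, with Gelfand-Kirillov dimension equal to their global dimension. We prove this for all regular domains with binomial relations, in every dimension and for generators and relations of arbitrary degrees. These algebras are also Auslander regular and Cohen-Macaulay. The Koszul ones are exactly the twisted structure algebras of involutive nondegenerate solutions of the Yang-Baxter equation, so each of them admits dual reflection groups.
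\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic zero. Artin-Schelter regular (AS regular) algebras are defined by a homological duality and a growth condition (Definition \ref{def:AS}); no chain condition is imposed. A conjecture going back to \cite{AS,ATV1} predicts that each of them is a noetherian domain whose Gelfand-Kirillov dimension equals its global dimension. They are also expected to be Auslander regular and Cohen-Macaulay. In dimension three these properties were obtained through classification \cite{ATV1,ATV2,L}. In higher dimensions the usual proofs begin with additional structure, such as an Ore extension, a normal element or a PBW basis. Here we prove them in all dimensions for a class specified by the shape of its relations.

\begin{definition}\label{def:binomial}
A graded algebra $A=\kk\langle x_1,\dots,x_n\rangle/I$, with $\deg x_i>0$, is \emph{binomial} if $I$ is generated by elements $v-cw$, where $v,w$ are words of equal degree and $c\in\kk$. It is \emph{cancellative} if, in addition, every $x_i$ is a non-zero-divisor of $A$ on both sides. In particular, a binomial domain is cancellative.
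\end{definition}

Binomial relations arise naturally from group gradings. A finite group is a \emph{dual reflection group} for a noetherian AS regular domain generated in degree one if it coacts homogeneously and inner faithfully, with AS regular identity component \cite{KKZ}. Searching for such groups, Goetz, Kirkman, Moore and Vashaw \cite{GKMV} found three binomial AS regular algebras of dimension four, and proved that they are noetherian by explicit computation. They asked whether algebras with dual reflection groups are always binomial, and which special properties follow from a group grading. Buzaglo and Rogalski \cite{BR} answered the first question negatively. Crawford \cite{C} traced the three examples to solutions of the Yang-Baxter equation, and obtained dual reflection groups from every finite involutive nondegenerate solution. We go in the other direction, and ask what follows from regularity and binomial relations alone.

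Our main result, Theorem \ref{thm:main}, states that \emph{a cancellative binomial AS regular algebra is a noetherian domain, is Auslander regular and Cohen-Macaulay, and has Gelfand-Kirillov dimension equal to its global dimension}. Behind it is a structure theorem: an algebra of this kind with global dimension $d$ is a twisted monoid algebra inside a $d$-dimensional Bieberbach group, and is a finite module over a skew polynomial ring (Theorem \ref{thm:structure}). We then classify the Koszul algebras in the class. They are precisely the twisted Yang-Baxter algebras (Theorem \ref{thm:Koszul}), and so they all have dual reflection groups (Corollary \ref{cor:drg}). Thus, for Koszul domains, the converse of the first question of \cite{GKMV} has a positive answer. We have not been able to deduce cancellativity from regularity, so it remains a hypothesis.

The closest earlier results concern quadratic relations of a prescribed combinatorial form. Gateva-Ivanova and Van den Bergh \cite{GV} proved all of the properties above for twisted Yang-Baxter algebras. Gateva-Ivanova \cite{G} showed that an algebra with square-free nondegenerate quadratic binomial relations is an AS regular PBW algebra if and only if it is a Yang-Baxter algebra. Chain conditions for monoid algebras in general are the subject of \cite{JO}. Our theorem assumes no PBW basis, nondegeneracy, Hilbert series or bound on the degrees.

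The proof has one main step. The monomials of $A$ lie in a group $\Gamma$, which is virtually nilpotent by Gromov's theorem. We must exclude groups like the Heisenberg group, which does contain non-noetherian binomial algebras of finite global dimension (Example \ref{ex:heis}). We do so by showing that the monoid of monomials is closed under extracting certain roots. Since the graded pieces are one-dimensional, the minimal resolution stays exact modulo almost every prime $p$, and Smith theory then passes from a $p$-th power to its root. The action of $\Z/p$ that we use is the one on the edgewise subdivision of a cyclic nerve \cite{BHM}. It is the combinatorial counterpart of Kaledin's noncommutative Cartier isomorphism \cite{K}.

Section \ref{sec:prelim} attaches a group to a binomial algebra and records what regularity says about it. Section \ref{sec:noeth} proves the main theorem, and Section \ref{sec:Koszul} treats the Koszul case. Section \ref{sec:questions} contains an analogue of Jordan's theorem for arbitrary group coactions, and some open problems.

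\section{Preliminaries}\label{sec:prelim}

\subsection{Binomial algebras and their groups}

\begin{definition}\label{def:AS}
A connected graded algebra $A$ is \emph{AS regular} of dimension $d$ if it has global dimension $d<\infty$, has finite Gelfand-Kirillov dimension, and on each side $\Ext^j_A(\kk,A)$ is zero for $j\ne d$ and one-dimensional for $j=d$.
\end{definition}

The minimal free resolution of $\kk$ over such an algebra has finite rank in every position \cite[Proposition 3.1]{SZ}. The \emph{grade} $j(N)$ of a module $N$ is the least $j$ with $\Ext^j_A(N,A)\neq0$. A noetherian algebra is \emph{Cohen-Macaulay} if $j(N)+\GKdim N=\GKdim A$ for all finitely generated $N\ne0$. It is \emph{Auslander regular} if it has finite global dimension and, for all finitely generated $N$, every submodule of $\Ext^j_A(N,A)$ has grade at least $j$.

For a group $\Gamma$ and a $2$-cocycle $\alpha$, the twisted group algebra $\kk^\alpha\Gamma$ has a basis $\{u_g\}$ with $u_gu_h=\alpha(g,h)u_{gh}$. If $M\subseteq\Gamma$ is a submonoid, $\kk^\alpha M$ denotes the span of the $u_m$ with $m\in M$.

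\begin{lemma}\label{lem:monoid}
Let $A$ be a cancellative binomial algebra of finite Gelfand-Kirillov dimension. Then $A=\kk^\alpha M$, where $M$ is a finitely generated submonoid of a group $\Gamma=MM^{-1}=M^{-1}M$. The grading comes from a homomorphism $\deg:\Gamma\to\Z$ that is positive on $M\setminus\{1\}$.
\end{lemma}

\begin{proof}
Every word is nonzero in $A$, so $c\neq0$ in each relation $v-cw$. Let $M$ be the monoid presented by the corresponding relations $v=w$. Then $A$ is $M$-graded, and $A_m$ is spanned by any one word $u_m$ representing $m$. If $ma=mb$, then $u_m(u_a-cu_b)=0$ for some scalar $c$. Hence $u_a=cu_b$ and $a=b$. The same holds on the other side, so $M$ is cancellative.

If $aM\cap bM=\emptyset$, then $a$ and $b$ generate a free monoid, which is incompatible with polynomial growth. Thus $M$ satisfies both Ore conditions and has a group of fractions $\Gamma$. Inverting the $u_m$ gives a twisted group algebra $\kk^\alpha\Gamma$ containing $A$.
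\end{proof}

\begin{example}\label{ex:basic}
Skew polynomial rings and the algebras $R$, $S$, $T$ of \cite{GKMV} are binomial AS regular domains. So is the cubic algebra
\[
\kk\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x),
\]
which is not Koszul. The algebra $R$ shows that $\Gamma$ can have nonabelian finite quotients.
\end{example}

\begin{example}\label{ex:heis}
Finite global dimension and polynomial growth alone do not give our theorem. The following algebra belongs to the family studied in \cite{RS}. Take the Heisenberg group, generated by $v,w$ and a central element $z$ with $wv=zvw$. Let $A$ be the subalgebra of its group algebra generated by
\[
x_1=zw,\qquad x_2=zv,\qquad x_3=v,\qquad x_4=w.
\]
These elements satisfy
\[
x_3x_2=x_2x_3,\quad x_4x_1=x_1x_4,\quad x_3x_1=x_4x_3=x_2x_4,\quad x_2x_1=x_4x_2=x_1x_3.
\]
The monomials $x_1^ix_2^jx_3^kx_4^l=z^{i(j+k+1)+j}v^{j+k}w^{i+l}$ are distinct, so the six relations form a Gr\"obner basis. Hence $A$ is a Koszul binomial domain of global dimension four, with Hilbert series $(1-t)^{-4}$. It is not noetherian, by Proposition \ref{prop:jordan}.
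\end{example}

\subsection{First consequences of regularity}

From here to the end of Section \ref{sec:noeth}, $A=\kk^\alpha M$ is a cancellative binomial AS regular algebra of dimension $d\geq1$. Order $\Gamma$ by
\[
a\le b\iff a^{-1}b\in M.
\]
Left translations preserve this order. Let $S_j\subseteq M$ be the set of $\Gamma$-degrees occurring in $\Tor^A_j(\kk,\kk)$. Then $S_1$ is the minimal generating set of $M$. We write $|g|$ for word length with respect to $S_1\cup S_1^{-1}$.

\begin{lemma}\label{lem:Delta}
The space $\Tor_d^A(\kk,\kk)$ is one-dimensional. Its degree $\Delta\in M$ has the following properties.
\begin{enumerate}
\item $s\le\Delta$ for all $j$ and all $s\in S_j$.
\item $\Delta^{-1}M\Delta=M$. Hence $a\mapsto a\Delta$ is an order automorphism of $\Gamma$.
\item The function $\nu(g)=\min\{k\geq0: g\Delta^k\in M\}$ is finite, and it satisfies $\nu(gh)\le\nu(g)+\nu(h)$ and $\nu(g)\le|g|$.
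\end{enumerate}
\end{lemma}

\begin{proof}
Dualize the minimal $\Gamma$-graded resolution of $\kk_A$. By regularity, the result is a minimal resolution of a copy of ${}_A\kk$, placed in some degree $\Delta^{-1}$. So $\Tor_d^A(\kk,\kk)$ is one-dimensional of degree $\Delta$. Comparing the degrees of generators gives $S_{d-j}^{-1}=S_j\Delta^{-1}$, that is,
\[
S_j=S_{d-j}^{-1}\Delta\qquad(0\le j\le d).
\]
This implies (1). Applying it twice gives $S_1=\Delta^{-1}S_1\Delta$, which implies (2). Subadditivity of $\nu$ follows from (2) and the identity
\[
gh\Delta^{k+l}=(g\Delta^k)\cdot\Delta^{-k}(h\Delta^l)\Delta^k.
\]
Finally, $\nu(x)=0$ and $\nu(x^{-1})\le1$ for $x\in S_1$, by (1).
\end{proof}

\begin{lemma}\label{lem:nilpotent}
The group $\Gamma$ has a torsion-free nilpotent normal subgroup $L$ of finite index. The Hirsch length $h$ of $L$ is at least $d$.
\end{lemma}

\begin{proof}
Right multiplication by $\Delta^k$ embeds the ball of radius $k$ into the set of elements of $M$ of degree $O(k)$. So $\Gamma$ has polynomial growth, and $L$ exists by Gromov's theorem \cite{Gro}.

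Put $Q=\kk^\alpha\Gamma$. This is the localization of $A$ at the regular normal element $u_\Delta$. By \cite[Lemma 1.2]{RRZ}, $A$ has a finite resolution by finitely generated projective bimodules, and $\Ext^d_{A^e}(A,A^e)$ is the bimodule $A^\mu$ obtained by twisting one side by an automorphism $\mu$. Localizing,
\[
\Ext^d_{Q^e}(Q,Q^e)\cong Q\otimes_AA^\mu\otimes_AQ.
\]
This is nonzero because $\mu(u_\Delta)$ is a non-zero-divisor. Thus $Q$ has projective dimension at least $d$ as a bimodule.

For a left $\kk\Gamma$-module $V$, make $Q\otimes V$ a $Q$-bimodule by $u_g(q\otimes v)q'=u_gqq'\otimes gv$. This functor is exact, sends $\kk\Gamma$ to a free bimodule, and sends the trivial module to $Q$. In characteristic zero the trivial module has projective dimension $h$. Hence $h\geq d$.
\end{proof}

For $a\le b$, let $C(a,b)$ be the complex of free abelian groups whose basis in degree $j$ consists of the chains $a=a_0<\dots<a_j=b$. Its differential is the alternating sum of the omissions of interior vertices. For a field $F$, the complex $C(a,b)\otimes F$ is the part of degree $a^{-1}b$ of the normalized bar complex computing $\Tor^{FM}(F,F)$; this description goes back to \cite{LS}. The cocycle $\alpha$ makes no difference. Indeed, sending a chain to $u_{a_0}^{-1}u_{a_1}\otimes\dots\otimes u_{a_{j-1}}^{-1}u_{a_j}$ identifies $C(a,b)\otimes\kk$ with the corresponding part of the bar complex of $A$.

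\begin{lemma}\label{lem:modp}
There is a prime $p$ such that, for all $j$ and all $a\le b$,
\[
\dim_{\Fp}H_j(C(a,b)\otimes\Fp)=\dim_\kk\Tor_j^A(\kk,\kk)_{a^{-1}b}.
\]
\end{lemma}

\begin{proof}
By the preceding paragraph, the minimal $\Gamma$-graded resolution of $\Q$ over $\Q M$ has the same graded Betti numbers as that of $\kk$ over $A$. It therefore has a finite homogeneous basis $e_1,\dots,e_N$, say of degrees $s_1,\dots,s_N$. The differential has the form
\[
\partial e_l=\sum_i c_{il}\,e_i\,s_i^{-1}s_l,\qquad c_{il}\in\Q,
\]
where $c_{il}=0$ unless $s_i<s_l$.

The component of degree $g$ has one basis vector for each $l$ with $s_l\le g$, and its differential is the corresponding submatrix of $(c_{il})$. Only finitely many submatrices can occur. Choose $p$ so that the $c_{il}$ are $p$-integral and no submatrix drops rank modulo $p$. The reduction is then a minimal resolution of $\Fp$ over $\Fp M$.
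\end{proof}

We fix such a prime $p$ and a subgroup $L$ as in Lemma \ref{lem:nilpotent}. In the next section, homology has coefficients in $\Fp$, and \emph{acyclic} means having the homology of a point.

\section{Cancellative Binomial Regular Algebras are Noetherian}\label{sec:noeth}

\subsection{Complexes of intervals}

Call a set $\E$ of pairs $a\le b$ in $\Gamma$ a \emph{system} if $(a,b)\in\E$ and $a\le a'\le b'\le b$ imply $(a',b')\in\E$. Let $X_\E$ be the simplicial complex of chains $a_0<\dots<a_j$ with $(a_0,a_j)\in\E$. A subgroup of $\Gamma$ that preserves $\E$ under left translation acts freely on the simplices of $X_\E$.

\begin{lemma}\label{lem:filter}
Let $\E\subseteq\E'$ be systems preserved by a subgroup $K\le\Gamma$, possibly trivial. If $a^{-1}b\notin S_j$ for all $(a,b)\in\E'\setminus\E$, then $H_j(K\backslash X_{\E'},K\backslash X_\E)=0$.
\end{lemma}

\begin{proof}
Filter the relative chain complex by the difference between the degrees of the last and first vertices. The filtration is exhaustive and bounded below. Omitting an end vertex lowers this difference. So the associated graded complex is the direct sum of the $C(a,b)\otimes\Fp$ over the $K$-orbits in $\E'\setminus\E$. By Lemma \ref{lem:modp}, these have no homology in degree $j$.
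\end{proof}

An order automorphism $\theta$ of $\Gamma$ defines the system $\{(a,b):a\le b\le\theta(a)\}$. Write $X(\theta)$ for its complex, and $X_0$ for the complex of the automorphism $a\mapsto a\Delta$. The next proposition turns acyclicity into an inequality at every vertex.

\begin{proposition}\label{prop:acyclic}
We have $h=d$. Moreover, if $\E$ is a system preserved by $L$, then $X_\E$ is acyclic if and only if $(a,a\Delta)\in\E$ for all $a\in\Gamma$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:Delta}(1) and \ref{lem:filter}, the inclusion
\begin{equation}\label{eq:inclusion}
X_\E\cap X_0\subseteq X_\E
\end{equation}
is a homology isomorphism for every system $\E$. When $\E$ consists of all pairs, $X_\E$ is the order complex of $\Gamma$. This is contractible, since every finite subset of $\Gamma$ is bounded above by a power of $\Delta$. Hence $X_0$ is acyclic. If $\E$ contains all pairs $(a,a\Delta)$, then $X_\E\cap X_0=X_0$, and so $X_\E$ is acyclic.

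Since $L$ acts freely on the acyclic complex $X_0$, we have $H_*(L\backslash X_0)=H_*(L)$. This vanishes above degree $d$, by Lemma \ref{lem:filter} applied with the empty system. On the other hand, $L$ is the fundamental group of a closed orientable aspherical $h$-manifold, so $H_h(L)=\Fp$. Together with Lemma \ref{lem:nilpotent}, this shows that $h=d$ and that $H_d(L\backslash X_0)$ is one-dimensional. Let $\omega$ span it.

Let $X_0'\subseteq X_0$ be the complex of the system $\{(a,b):a\le b<a\Delta\}$. As $S_d=\{\Delta\}$, Lemma \ref{lem:filter} gives $H_d(L\backslash X_0')=0$. We obtain an injection
\[
H_d(L\backslash X_0)\longrightarrow H_d(L\backslash X_0,L\backslash X_0')=\bigoplus_{La\in L\backslash\Gamma}H_d(C(a,a\Delta)\otimes\Fp).
\]
It is equivariant for $\Gamma/L$, which permutes the summands transitively and preserves the line spanned by $\omega$. Therefore every component of the image of $\omega$ is nonzero.

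Now suppose that $X_\E$ is acyclic. By \eqref{eq:inclusion}, so is $Y=X_\E\cap X_0$. An equivariant map between acyclic free $L$-complexes induces a homology isomorphism on the quotients. So $\omega$ is represented by a cycle in $L\backslash Y$. The component of such a cycle at $La$ is zero unless $(a,a\Delta)\in\E$. Thus $\E$ contains all these pairs.
\end{proof}

\subsection{Extracting roots}

We use Smith's theorem in the following form \cite[Chapter III, \S7]{B}. If $\Z/p$ acts on a finite-dimensional paracompact space with the mod $p$ \v Cech cohomology of a point, then the fixed set also has the mod $p$ \v Cech cohomology of a point.

\begin{lemma}\label{lem:smith}
Let $\theta$ be an order automorphism of $\Gamma$ that raises all degrees by the same positive integer. If $X(\theta^p)$ is acyclic, then so is $X(\theta)$.
\end{lemma}

\begin{proof}
Let $\psi$ be $\theta$ or $\theta^p$. The degrees of the vertices of a simplex of $X(\psi)$ are distinct and lie in an interval of bounded length. Also, $M$ has only finitely many elements of each degree. Hence $X(\psi)$ is finite-dimensional and locally finite.

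Identify the geometric realization of $X(\psi)$ with the set of nondecreasing right-continuous step functions
\[
f:\R\to\Gamma\qquad\text{with}\qquad f(t+1)=\psi(f(t)).
\]
The values of $f$ on $[0,1)$ are the vertices of a simplex, and the lengths of the corresponding subintervals are the barycentric coordinates. The condition $a_j\le\psi(a_0)$ in the definition of $X(\psi)$ says exactly that the extension to $\R$ is nondecreasing.

Let $\rho(f,f')$ be the measure of the set of $t\in[0,1)$ with $f(t)\ne f'(t)$. This metric induces the usual topology. Indeed, the identification is continuous on each closed simplex, the barycentric coordinates are $\rho$-continuous, and the complex is locally finite.

On $X(\theta^p)$ define
\[
(\tau f)(t)=\theta^{-1}\bigl(f(t+1/p)\bigr).
\]
The set where two functions disagree is periodic, so $\tau$ is an isometry. We have $(\tau^pf)(t)=\theta^{-p}(f(t+1))=f(t)$. The fixed points of $\tau$ are the functions satisfying $f(t+1/p)=\theta(f(t))$. After rescaling $t$, they form a space homeomorphic to $X(\theta)$. Both spaces are polyhedra, so their \v Cech and simplicial cohomology agree, and Smith's theorem applies.
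\end{proof}

\begin{proposition}\label{prop:roots}
Suppose that $\gamma\in\Gamma$ centralizes $L$ and that $\nu(\gamma^r)/r\to0$ as $r\to\infty$. Then every conjugate of $\gamma$ belongs to $M$.
\end{proposition}

\begin{proof}
Put $\theta(a)=\gamma a\Delta$. This is an order automorphism that commutes with left translation by $L$, and $\theta^r(a)=\gamma^ra\Delta^r$. Since $\Delta$ normalizes $M$, for $r\geq1$ we have
\begin{equation}\label{eq:deep}
a\Delta\le\theta^r(a)\iff \nu(a^{-1}\gamma^ra)\le r-1.
\end{equation}
The element $a^{-1}\gamma^ra$ depends only on the coset $La$. By subadditivity, there is a constant $c$ with $\nu(a^{-1}\gamma^ra)\le\nu(\gamma^r)+c$ for all $a$ and $r$. So for large $r$ the conditions in \eqref{eq:deep} hold for every $a$. In particular $\theta$ raises degrees by a positive integer. By Proposition \ref{prop:acyclic}, $X(\theta^{p^k})$ is acyclic for large $k$.

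Applying Lemma \ref{lem:smith} $k$ times shows that $X(\theta)$ is acyclic. By the other implication of Proposition \ref{prop:acyclic}, $a\Delta\le\theta(a)$ for every $a$. Now \eqref{eq:deep} with $r=1$ gives $a^{-1}\gamma a\in M$.
\end{proof}

\subsection{Algebraic and homological properties}

\begin{theorem}\label{thm:structure}
Let $A=\kk^\alpha M$ be a cancellative binomial AS regular algebra of dimension $d$. Then:
\begin{enumerate}
\item $L\cong\Z^d$;
\item $M\cap L$ is stable under conjugation by $\Gamma$, and is the set of lattice points of a rational polyhedral cone in $L\otimes\R$;
\item there is a graded homomorphism from a skew polynomial ring $B$ to $A$ making $A$ a finitely generated $B$-module on both sides.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $L$ is not abelian. The last nontrivial term of its lower central series contains a commutator $z=[a,b]\neq1$, which is central in $L$. Then $z^{k^2}=[a^k,b^k]$, so
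\[
\nu(z^r)\le|z^r|=O(\sqrt r).
\]
Proposition \ref{prop:roots} gives $z\in M$. But $\deg z=0$, so $z=1$, a contradiction. Thus $L$ is abelian, and its rank is $d$ by Proposition \ref{prop:acyclic}.

Let $\gamma\in L$ have a positive power in $M$. Then $\nu(\gamma^r)$ is bounded, so all conjugates of $\gamma$ lie in $M$ by Proposition \ref{prop:roots}. Hence $M\cap L$ is saturated in $L$ and stable under conjugation.

Put $m=[\Gamma:L]$. Let $F\subseteq M$ be the finite set of products of at most $m$ elements of $S_1$. Let $D$ be the set of conjugates of the nontrivial elements of $F\cap L$. It is a finite subset of $M\cap L$. A word in $S_1$ of length greater than $m$ has two prefixes of length at most $m$ with the same image in $\Gamma/L$. It can therefore be written as
\[
w_1w_2w_3=(w_1w_2w_1^{-1})\,w_1w_3,\qquad w_1w_2w_1^{-1}\in D.
\]
By induction on length, $M=\langle D\rangle F=F\langle D\rangle$, where $\langle D\rangle$ is the monoid generated by $D$. It follows that $M\cap L$ is finitely generated, which completes the proof of (2). The elements $u_\gamma$ for $\gamma\in D$ commute up to nonzero scalars. Taking them as the images of the generators of $B$ proves (3).
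\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a cancellative binomial AS regular algebra of dimension $d$. Then $A$ is a noetherian domain, $\GKdim A=d$, and $A$ is Auslander regular and Cohen-Macaulay. The group $\Gamma$ is a Bieberbach group of dimension $d$.
\end{theorem}

\begin{proof}
Take $B\to A$ as in Theorem \ref{thm:structure}, and let $r$ be the number of generators of $B$. The ring $B$ is noetherian, Auslander regular and Cohen-Macaulay of dimension $r$. In particular $A$ is noetherian.

We transfer the homological properties by the method of \cite{YZ}. Let $N\neq0$ be a finitely generated graded $A$-module, on either side. Its local cohomology $H^i_{\mathfrak m}(N)$ is the same over $A$ and over $B$ \cite[Theorem 8.3]{AZ}. Local duality for noetherian AS regular algebras \cite{Y} identifies the graded dual of this space, up to a shift, with each of
\[
\Ext_A^{d-i}(N,A)\qquad\text{and}\qquad\Ext_B^{r-i}(N,B).
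\]
These two modules therefore have the same Hilbert function, up to a shift. Over $B$, the second has Gelfand-Kirillov dimension at most $i$, and the largest $i$ for which it is nonzero is $\GKdim N$. Consequently, over $A$,
\[
j(N)=d-\GKdim N\qquad\text{and}\qquad\GKdim\Ext^j_A(N,A)\le d-j.
\]
Taking $N=A$ gives $\GKdim A=d$. The two formulas give the Cohen-Macaulay and Auslander conditions for graded modules. These imply the same conditions for all finitely generated modules \cite[\S\S3, 5]{L}. A connected graded Auslander regular algebra of finite Gelfand-Kirillov dimension is a domain \cite[Theorem 4.8]{L}.

Finally, the localization $\kk^\alpha\Gamma$ is a domain. An element $g\ne1$ of finite order would make $u_g$ algebraic over $\kk$ and not a scalar, which is impossible. So $\Gamma$ is torsion-free, and it contains $\Z^d$ with finite index.
\end{proof}

\section{Koszul Binomial Algebras and Dual Reflection Groups}\label{sec:Koszul}

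\subsection{The classification}

Let $V$ be a finite set and $r:V^2\to V^2$ an involutive nondegenerate solution of the Yang-Baxter equation. Its \emph{structure monoid} is generated by $V$, with relations $xy=x'y'$ whenever $r(x,y)=(x',y')$. A \emph{twisted Yang-Baxter algebra} is a twisted monoid algebra of such a monoid.

Rump \cite{Ru} showed that these solutions correspond to finite \emph{cycle sets}. A cycle set has an operation $*$ for which every map $y\mapsto x*y$ is bijective and
\begin{equation}\label{eq:cycle}
(x*y)*(x*z)=(y*x)*(y*z).
\end{equation}
The relations of the structure monoid are then $x(x*y)=y(y*x)$. The passage from least common multiples to \eqref{eq:cycle} used below is familiar from Garside theory \cite{Ch,D}. What Theorem \ref{thm:main} supplies is the existence of these multiples.

\begin{theorem}\label{thm:Koszul}
A graded algebra is a Koszul cancellative binomial AS regular algebra if and only if it is a twisted Yang-Baxter algebra.
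\end{theorem}

\begin{proof}
Twisted Yang-Baxter algebras are Koszul, Auslander regular domains of polynomial growth \cite[\S1]{GV}, and hence AS regular \cite[Theorem 6.3]{L}.

Conversely, let $A=\kk^\alpha M$ be Koszul, cancellative and AS regular of dimension $d$. The polynomial $1/H_A(t)$ has degree $d$, and by Theorem \ref{thm:main} it vanishes to order $d$ at $t=1$. Thus $H_A(t)=(1-t)^{-d}$, and $V=S_1$ has $d$ elements. We identify each $x\in V$ with $u_x$.

Every finitely generated graded module has Hilbert series $q(t)/(1-t)^d$ with $q\in\Z[t^{\pm1}]$. So modules of dimension $d-1$ have positive integer multiplicity. For $b\in V$, the module $A/bA$ has multiplicity one. Let $N'/bA$ be a nonzero submodule. The inclusion $bA\subseteq N'$ does not split, because $A$ is a noetherian domain. So $\Ext^1_A(N'/bA,A)\ne0$, and the Cohen-Macaulay property gives $\GKdim N'/bA=d-1$. It follows that every proper graded quotient of $A/bA$ has dimension less than $d-1$.

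Suppose that $xa=yb$ in $M$, with $x,y,a,b\in V$ and $x\ne y$. The right ideal $J=\{f\in A:yf\in xA\}$ contains $bA$. Up to a shift, $A/J$ is a nonzero submodule of $A/xA$, so it has dimension $d-1$. Hence $J=bA$, and
\begin{equation}\label{eq:lcm}
xM\cap yM=ybM.
\end{equation}
In particular, two distinct generators have at most one common right multiple of degree two.

The $d^2$ words of length two represent $\binom{d+1}{2}$ elements of $M$. Let $k_i$ be the number of words representing the $i$-th element. These words have distinct first letters, so
\[
\sum_i\binom{k_i}{2}\le\binom d2=\sum_i(k_i-1).
\]
Therefore all $k_i\le2$, and any two distinct generators have exactly one common right multiple of degree two. Write it as $x(x*y)=y(y*x)$.

For fixed $x$, the map $y\mapsto x*y$ is injective on $V\setminus\{x\}$, since $k_i\le 2$. Define $x*x$ to be the remaining value. The words $x(x*x)$ are exactly those that occur in no relation. By the same argument for $A^{\mathrm{op}}$, each generator is the last letter of exactly one such word. Thus $x\mapsto x*x$ is bijective.

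If $x,y,z$ are distinct, then \eqref{eq:lcm} gives
\[
xM\cap yM\cap zM=x(x*y)\bigl((x*y)*(x*z)\bigr)M.
\]
Interchanging $x$ and $y$ and cancelling proves \eqref{eq:cycle} in this case. Now fix $x\ne y$, and regard the two sides of \eqref{eq:cycle} as permutations $\phi,\phi'$ of the variable $z$. They agree outside $\{x,y\}$. We have $x*y\ne y*x$ by cancellation, so
\[
\phi(y)=(x*y)*(x*y)\ne(y*x)*(y*x)=\phi'(x).
\]
Hence $\phi=\phi'$. The case $x=y$ is trivial, so $V$ is a cycle set. Since $A$ is quadratic, $M$ is its structure monoid.
\end{proof}

\subsection{Dual reflection groups}

The groups in the next result are those of Dehornoy \cite{D}, whose role as dual reflection groups was discovered by Crawford \cite{C}.

\begin{corollary}\label{cor:drg}
Every Koszul AS regular domain $A\neq\kk$ with binomial relations admits infinitely many dual reflection groups.
\end{corollary}

\begin{proof}
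By Theorem \ref{thm:Koszul}, $M$ is the structure monoid of a solution on $d$ points. For every sufficiently divisible $m$, the group $\Gamma$ has a normal subgroup $L_m\cong\Z^d$ of index $m^d$ such that $M\cap L_m$ is a free commutative monoid of rank $d$ \cite{D}. The group $\Gamma/L_m$ grades $A$ and is generated by the degrees of the generators. The identity component $\kk^\alpha(M\cap L_m)$ is a skew polynomial ring.
\end{proof}

\section{Remarks and Questions}\label{sec:questions}

\subsection{Arbitrary group gradings}

Once an algebra is known to be noetherian, a more elementary argument restricts all of its group gradings, whatever its relations are. This gives one answer to the question in \cite{GKMV} about special properties of graded regular algebras. The first assertion below is in the spirit of the results of \cite{JO} on monoids with chain conditions. All gradings are assumed compatible with the given $\mathbb N$-grading.

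\begin{proposition}\label{prop:jordan}
Let $A$ be a noetherian connected graded domain of finite Gelfand-Kirillov dimension.
\begin{enumerate}
\item If a group grades $A$ and is generated by the support of the grading, then it is virtually abelian.
\item Suppose that $A$ has $n$ generators of degree one and relations of degree at most $e$. Every finite group coacting homogeneously and inner faithfully on $A$ has a normal abelian subgroup whose index is bounded in terms of $n$ and $e$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may refine the grading so that the $\mathbb N$-degree is given by a homomorphism on the grading group $\Gamma$. The support $M$ is a finitely generated cancellative monoid of polynomial growth. By \cite{Gri}, $\Gamma=MM^{-1}$ has a torsion-free nilpotent normal subgroup $L$ of finite index. The monoid $N=M\cap L$ generates $L$ and inherits from $A$ the ascending chain condition on right ideals. Having positive degrees, it is finitely generated.

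If $L$ is not abelian, pass to a torsion-free quotient of class exactly two. The extreme rays of the cone generated by $N$ in $L^{\mathrm{ab}}\otimes\R$ span that space. So there are $x,y\in N$, with $x$ lying over an extreme ray, such that $z=x^{-1}y^{-1}xy\neq1$. Fix $k\geq1$. The chain condition for the right ideals $\bigcup_{i\le j}x^iy^kN$ gives some $r\geq1$ with
\[
x^rz^{rk}=y^{-k}x^ry^k\in N.
\]
This element lies over the same ray as $x$. It is therefore a product of $O(r)$ generators of $N$ lying over that ray, with a constant independent of $k$. These generators commute. Hence $z^{rk}$ has length $O(r)$ in a fixed finitely generated free abelian group, which is impossible for large $k$.

(2) Let $G$ be the finite group, and choose a $G$-homogeneous basis of $A_1$. Let $U$ be the group on this basis in which two words of the same length, at most $e$, are identified whenever they have the same $G$-degree. Then $U$ grades $A$ and maps onto $G$. It is virtually abelian by (1), and only finitely many presentations of this form exist for given $n$ and $e$.
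\end{proof}

\begin{question}
Does Proposition \ref{prop:jordan}(1) hold for every AS regular domain, without the noetherian hypothesis?
\end{question}

Theorem \ref{thm:structure} answers this for the grading of a binomial algebra by its monomials. Our argument does not extend as it stands, since both the complexes $X_\E$ and the reduction modulo $p$ rely on the graded pieces being one-dimensional.

\subsection{Binomial algebras}

Cancellativity was used to construct the group $\Gamma$, on which everything else depends.

\begin{question}
Is every binomial AS regular algebra, presented with nonzero generators, cancellative?
\end{question}

By Theorem \ref{thm:main}, a positive answer would settle the conjectures of the introduction for all binomial algebras. Outside the Koszul case, Theorem \ref{thm:structure} turns their classification into a problem about cones in Bieberbach groups. The cubic algebra of Example \ref{ex:basic} corresponds to the cone over a square.

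\begin{question}
Which cones arise from binomial AS regular domains generated in degree one? Can such an algebra have a minimal relation of degree greater than three?
\end{question}

\end{document}
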